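\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Atomic Scattering in Anharmonic Waveguides:\\
A Sharp Bound on the Confinement-Induced Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the one-dimensional scattering amplitude of two atoms, of the same or of different species, in waveguides where the center of mass does not separate. Suppose the transverse potentials are concave in the squared distance from the axis, as in Gaussian-beam and magnetic guides. Then Olshanii's harmonic formula, with the oscillator length replaced by a mode radius $\ell$, is a lower bound on the exact phase shift throughout the elastic single-mode regime. The first total reflection occurs at $\ell/a\le1.4603\ldots$, where $a$ is the scattering length, and equality requires a round harmonic guide with one common frequency. For identical atoms we also prove $\ell/a\le4/\sqrt\pi$ at threshold in a guide of arbitrary shape, and we enclose the dimer energy in a round concave guide between two harmonic expressions.
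\end{abstract}
\maketitle

Atoms held in narrow guides have become the standard realization of one-dimensional quantum gases \cite{Tonks}. Their interaction is usually taken from the amplitude found by Olshanii \cite{Olshanii}. It predicts total reflection, the confinement-induced resonance, at $a_\perp/a={\cal C}=-\zeta(1/2)=1.4603\ldots$, where $a_\perp$ is the transverse oscillator length \cite{Bergeman}. This solution requires both atoms to move in round harmonic potentials of the same frequency. Real guides are anharmonic, and the resulting coupling to the center of mass is observed in experiment \cite{Expt}.

Explicit amplitudes are known for elliptical harmonic guides \cite{Aniso}, and a general transverse potential can be treated when it acts on a single coordinate \cite{ZhangGreene}. For the nonseparable problem, Peano {\it et al.} \cite{Peano} expressed the amplitude through the spectrum of an integral operator and showed that there are in general many resonances. Their positions have since been obtained by perturbation theory or numerically, one guide at a time, both for anharmonic traps \cite{Anharm} and for two species with unequal frequencies \cite{ShiCui}. We know of no general nonperturbative relation between these amplitudes and the harmonic one.

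We prove such a relation here. For a class that contains the common optical and magnetic guides, Olshanii's formula holds as an inequality, and the case he solved is the only case of equality. No small anharmonicity or frequency mismatch is assumed. The inequality needs a single number, an overlap integral of the one-atom ground states.

The method is to transplant trial functions from the harmonic guide to the real one. Transplantation is a classical tool \cite{Transplant}, and we use it in a form close to Milman's contraction principle \cite{Milman}. Variational bounds on phase shifts go back to Ref.~\cite{Spruch}, and shape optimization for one particle and a fixed point interaction in a bounded domain is studied in Ref.~\cite{Point}.

Our assumptions are as follows.
\begin{description}
\item (a) Atom $j=1,2$ has mass $m_j$ and moves in a transverse potential $V_j(\bm x_j)$, where $\bm x=(x,y)$. The guide is {\it softening}: either $V_j=U_j(x^2+y^2)$ for both atoms (a {\it round} guide), or $V_j=U_j(x^2)+\tilde U_j(y^2)$ for both atoms. Each $U_j$ and $\tilde U_j$ is continuous, concave, nondecreasing, nonconstant, and zero at the origin.
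\item (b) The guide is uniform along $z$. We set $\hbar=2\mu=1$, where $\mu$ is the reduced mass.
\item (c) The interaction is the pseudopotential $4\pi a\,\delta({\bf r})\,\partial_r(r\,\cdot\,)$.
\item (d) The atoms enter in their transverse ground states $\phi_j>0$, of energies $\varepsilon_j$, with relative momentum $k$, and $k^2<\Delta$. Here $\Delta>0$ is the lowest transverse excitation energy of the pair among states with the symmetries of the incident wave. All operators are restricted to such states.
\item (e) If the guide has finite depth, it is deep and cannot release a free dimer. With $B=\sum_j(\liminf_{|\bm x|\to\infty}V_j-\varepsilon_j)$, we require $B\ell^2>7$ and $1/a<\Lambda=(B-k^2)^{1/2}$. For $B=\infty$ this is no restriction.
\end{description}
The length in (e) is the {\it mode radius}, defined by
\begin{equation}
\frac1{\pi\ell^2}=\int\phi_1^2\,\phi_2^2\,d^2x .
\label{ell}
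\end{equation}
For round harmonic potentials $\ell^2=1/m_1\omega_1+1/m_2\omega_2$, which equals $a_\perp^2=1/\mu\omega$ when the frequencies agree. Condition (a) says that the restoring force divided by the displacement does not increase outwards. It holds for a Gaussian beam, $V_0(1-e^{-2|\bm x|^2/w_0^2})$, and for a magnetic guide, $V\propto(x_0^2+|\bm x|^2)^{1/2}-x_0$, including the quadrupole $x_0=0$. It also holds for elliptical harmonic guides, and for one tube of a square optical lattice if each $\sin^2$ barrier is continued as a constant beyond its top.

We first recall the exact amplitude \cite{Peano}. Let $\bm R$ be the transverse center of mass and let ${\bf r}=(\bm\rho,z)$, with $\bm\rho=\bm x_1-\bm x_2$. Let $H\ge0$ be the transverse Hamiltonian of the pair minus $\varepsilon_1+\varepsilon_2$. Its ground state is $\Phi(\bm R,\bm\rho)=\phi_1(\bm x_1)\phi_2(\bm x_2)$, and $u(\bm R)=\Phi(\bm R,0)$ has $\|u\|^2=1/\pi\ell^2$. The scattering state obeys
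\begin{equation}
(-\partial_z^2+H-k^2)\Psi=-q(\bm R)\,\delta({\bf r}),\qquad
q=4\pi a\,\partial_r(r\Psi)|_{r\to0},
\end{equation}
and tends to $(e^{ikz}+fe^{ik|z|})\Phi$ at large $|z|$, with $f=-(i/2k)\langle u,q\rangle$. Write the closed-channel Green function as an imaginary-time integral and subtract its $1/4\pi r$ singularity. The condition on $q$ becomes $(1/a-M)q=4\pi(1+f)u$, where
\begin{equation}
M=\sqrt{4\pi}\int_0^\infty\frac{dt}{\sqrt t}
\left[\frac1{4\pi t}-e^{k^2t}\big({\cal K}_t-|u\rangle\langle u|\big)\right],
\qquad
{\cal K}_t(\bm R,\bm R')=\langle\bm R,0|e^{-tH}|\bm R',0\rangle .
\label{M}
\end{equation}
If $\sigma$ is the spectral measure of $M$ in the state $u/\|u\|$, then
\begin{equation}
f=-\frac1{1+ika_{\rm 1D}(k)},\qquad
a_{\rm 1D}(k)=-\frac{\ell^2}{2F(1/a)},\qquad
F(\alpha)=\int\frac{d\sigma(\lambda)}{\alpha-\lambda}.
\label{exact}
\end{equation}
Poles of $F$ give total reflection, and zeros of $F$ give transparency.

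We need two properties of $M$. Since $V_j\ge0$, the kernel of $e^{-tH}$ is at most $e^{(\varepsilon_1+\varepsilon_2)t}$ times the free kernel, so $\|{\cal K}_t\|\le e^{(\varepsilon_1+\varepsilon_2)t}/4\pi t$. For $t\ge1$ we have $0\le{\cal K}_t-|u\rangle\langle u|\le e^{-\Delta(t-1)}{\cal K}_1$. Hence (\ref{M}) is a closed form bounded below, and $M$ is self-adjoint.

Next, the spectrum of $M$ below $\Lambda$ is discrete. The part of ${\cal K}_t$ with $\bm R$ or $\bm R'$ in a fixed disc is Hilbert--Schmidt. By the Feynman--Kac formula, the row sums of the remainder are at most $e^{-Bt}/4\pi t+o(1)$ as the disc grows. Along a normalized sequence tending weakly to zero, Fatou's lemma then gives $\liminf\langle M\rangle\ge(4\pi)^{-1/2}\int_0^\infty t^{-3/2}(1-e^{(k^2-B)t})\,dt=\Lambda$.

In Olshanii's guide, $\sigma$ is concentrated at the single point
\begin{equation}
\lambda_\ell=-\frac1\ell\,\zeta\!\left(\frac12,\,1-\frac{k^2\ell^2}4\right),
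\end{equation}
where $\zeta(s,x)$ is the Hurwitz function. We claim that in every softening guide, for all real $k^2<\Delta$,
\begin{equation}
\bar\lambda\equiv\int\lambda\,d\sigma(\lambda)\le\lambda_\ell ,
\label{mean}
\end{equation}
with equality only if both potentials are round and harmonic with the same frequency. The proof has three steps.

The first step determines the shape of the ground states. Call an integrable function $h(|\bm x|^2)$ in $d=1$ or $2$ dimensions {\it soft} if $h$ is positive, bounded, continuous and log-convex on $[0,\infty)$. Such an $h$ is decreasing. We show that {\it the convolution of two soft functions is soft} \cite{Logconvex}.

Replace $h_j(s)$ by $e^{-\eta s}\int_0^1h_j(s+\eta s')\beta(s')\,ds'$, where $\beta\ge0$ is a smooth bump of unit integral. This preserves log-convexity, and the convolutions converge as $\eta\to0$. We may therefore assume that $h_1,h_2$ are smooth and decay exponentially with their derivatives. The rates $y_j=-h_j'/h_j$ are then positive and bounded, with $y_j'\le0$.

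Let the convolution be $h(r^2)$. For fixed $r$, put $c=(d-1)/2$ and
\begin{equation}
[G]_n=\pi^c\int_{-\infty}^\infty dX\int_0^\infty
\frac{s^{c+n-1}\,ds}{\Gamma(c+n)}\;G\,h_1(X^2+s)\,h_2\big((r-X)^2+s\big).
\end{equation}
Each $y_j$ appearing in $G$ has the same argument as $h_j$. For $c+n=0$ the inner integral means evaluation at $s=0$. The function $h_j$ in $d$ dimensions is the marginal of $-h_j'/\pi$ in $d+2$ dimensions, and taking marginals commutes with convolution. Using this once and then twice gives
\begin{equation}
h=[1]_0,\qquad -h'=[y_1y_2]_1,\qquad
h''=\big[(y_1^2-y_1')(y_2^2-y_2')\big]_2 .
\label{walk}
\end{equation}
With $y=y_1+y_2$, integration by parts in $s$ gives
\begin{equation}
[Gy]_{n+1}=[G]_n+[\partial_sG]_{n+1}.
\label{parts}
\end{equation}
In particular $h=[y]_1$. Now take $G=y_1^2y_2^2/y$, for which
\begin{equation}
\partial_sG=y_1'y_2^2\left(1-\frac{y_2^2}{y^2}\right)
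+y_2'y_1^2\left(1-\frac{y_1^2}{y^2}\right)\ \ge\ y_1'y_2^2+y_2'y_1^2 .
\end{equation}
Since $y_1'y_2'\ge0$, Eqs.~(\ref{walk}) and (\ref{parts}) yield $h''\ge[Gy-\partial_sG]_2=[G]_1$. The Schwarz inequality gives $h'^2=[y_1y_2]_1^2\le[y]_1[G]_1\le hh''$, which is the asserted log-convexity.

Apply the Trotter formula for the one-atom imaginary-time evolution to a Gaussian. In a round guide, multiplication by $e^{-tV_j}$ preserves softness because $U_j$ is concave. Free evolution preserves it because it is convolution with a Gaussian. Log-convexity passes to the Trotter limit and to the long-time limit, so $\phi_j$ is soft. The density of the relative coordinate,
\begin{equation}
w(\bm\rho)=\int\Phi^2\,d^2R=(\phi_1^2*\phi_2^2)(\bm\rho),
\end{equation}
is therefore soft as well. In the second case of (a), the same argument shows that $w$ is a product of soft functions of $\rho_x$ and of $\rho_y$, so it is log-convex in $\rho^2$ along every ray.

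Let $v(s)$ be the angular average of $w/w(0)$ at $\rho^2=s$. Sums of log-convex functions are log-convex, so $v$ is log-convex in both cases. Also $w\le w(0)=1/\pi\ell^2$. Finally $v=1-O(s)$, because $w$ is even and has bounded second derivatives ($\nabla\phi_j^2$ is square integrable).

The second step maps the guide onto Olshanii's guide with $a_\perp=\ell$. The probability that $\rho^2>s$ is $S(s)=\ell^{-2}\int_0^\infty v(s+s')\,ds'$, which is again log-convex. Define
\begin{equation}
\tau(\rho)^2=T(\rho^2),\qquad T(s)=-\ell^2\ln S(s).
\label{tau}
\end{equation}
The variable $\tau$ then has the harmonic distribution $e^{-\tau^2/\ell^2}d^2\tau/\pi\ell^2$, and we denote averages over it by a bar. The function $T$ is concave, with $T(0)=0$ and $T'=v/S=1-O(s)$. Hence $T'\le1$ and $sT'\le T$, so that
\begin{equation}
\tau\le\rho,\qquad \tau'^2=\frac{sT'}{T}\,T'\le1 .
\label{contract}
\end{equation}

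To a radial function $g$ assign the two-atom state $Jg=\Phi\,g(\tau(\rho))$. It has the symmetries of the incident wave. Integration by parts, using $H\Phi=0$ and $1/2m_1+1/2m_2=1$, gives
\begin{equation}
\langle\Phi,Jg\rangle=\overline g,\qquad
\|Jg\|^2=\overline{g^2},\qquad
\langle Jg,HJg\rangle=\overline{\tau'^2g'^2}\le\overline{g'^2}.
\label{J}
\end{equation}
The last expression is the energy in the harmonic guide, whose radial modes are the Laguerre polynomials $L_n(\tau^2/\ell^2)$ with energies $4n/\ell^2$. The choice $g=L_1$ shows that $\Delta\le4/\ell^2$, so $\lambda_\ell$ is well defined.

The third step passes from (\ref{J}) to the singular contact source. Let $\chi_\xi$ be the indicator of the disc $\tau<\xi$, normalized to $\overline{\chi_\xi}=1$. Put $A_\xi(t)=\langle J\chi_\xi,e^{-tH}J\chi_\xi\rangle$, and let $A^h_\xi(t)$ be the same quantity in the harmonic guide. For $E<\Delta$,
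\begin{equation}
\int_0^\infty e^{Et}(A_\xi-1)\,dt
=\sup_{\psi\perp\Phi}\big\{2\langle J\chi_\xi,\psi\rangle-\langle\psi,(H-E)\psi\rangle\big\}.
\label{sup}
\end{equation}
Insert $\psi=Jg_\xi$, where $g_\xi$ is the maximizer in the harmonic guide. By (\ref{J}),
\begin{equation}
\int_0^\infty e^{Et}(A_\xi-A^h_\xi)\,dt\ \ge\ \overline{(1-\tau'^2)\,g_\xi'^2}\ \ge\ 0 .
\label{laplace}
\end{equation}
As $\xi\to0$ at fixed $t$, continuity of the heat kernel gives
\begin{equation}
A_\xi\to A=(\pi\ell^2)^2\langle u,{\cal K}_tu\rangle,\qquad
A^h_\xi\to A^h=\frac1{1-e^{-4t/\ell^2}} .
\end{equation}

To take this limit in (\ref{laplace}) we need an upper bound that is uniform in $\xi$. Let $\Gamma_\xi(t)$ be the free kernel $e^{-|\bm\rho-\bm\rho'|^2/4t}/4\pi t$, averaged over two points of a disc of radius $\xi$. It decreases with $\xi$ and is at most $\min(1/4\pi t,1/\pi\xi^2)$. The region $\tau<\xi$ is a disc of radius $\xi[1+O(\xi^2)]\ge\xi$, and its probability is $(\xi^2/\ell^2)[1+O(\xi^2)]$.

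For $t\le1$, bound $e^{-tH}$ by the free kernel as before. Free evolution of $\bm R$ has norm one and $\|\Phi(\cdot,\bm\rho)\|^2=w(\bm\rho)\le1/\pi\ell^2$, so
\begin{equation}
A_\xi\le[1+O(t+\xi^2)]\,\pi\ell^2\,\Gamma_\xi .
\label{short}
\end{equation}
The explicit oscillator kernel gives $A^h_\xi\ge[1-O(t+\xi^2)]\pi\ell^2\Gamma_\xi$. Thus $A_\xi-A^h_\xi$ is bounded above by a constant for $t\le1$. For $t\ge1$ it is at most $A_\xi-1\le e^{-\Delta(t-1)}A_\xi(1)$.

The right side of (\ref{laplace}) is also controlled. The functions $g_\xi$ converge in mean square to the nonconstant function $g=\sum_{n\ge1}L_n/(4n/\ell^2-E)$. Outside the source they all solve the same linear differential equation, with analytic coefficients. Hence $g_\xi'\to g'$ for $\tau>0$, and $g'$ has only isolated zeros. Fatou's lemma, applied to each side, now shows that (\ref{laplace}) holds with $A$, $A^h$ and $g$.

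Insert $t^{-1/2}=\pi^{-1/2}\int e^{-p^2t}dp$ in (\ref{M}). The upper bounds just found allow the integrals to be exchanged, and
\begin{equation}
\lambda_\ell-\bar\lambda
=\frac2{\pi\ell^2}\int_{-\infty}^\infty dp\int_0^\infty dt\;
e^{(k^2-p^2)t}\,(A-A^h)\ \ge\ 0 .
\label{diff}
\end{equation}
This proves (\ref{mean}).

Equality requires $\tau'=1$, that is, $v=e^{-s/\ell^2}$. By the equality case of the Schwarz inequality, log-convex functions can average to an exponential only if each is proportional to it. So $w$ is a round Gaussian. By Cram\'er's theorem \cite{Cramer} both $\phi_j^2$ are Gaussian, and both potentials are harmonic.

In that case $A=[(1-c_x^2)(1-c_y^2)]^{-1/2}$, where $c_x(t)$ is the normalized imaginary-time autocorrelation of $\rho_x$, and similarly for $c_y$. The function $c_x$ is a weighted mean of $e^{-\omega_{1x}t}$ and $e^{-\omega_{2x}t}$, with $c_x'(0)=-2/\ell^2$. Jensen's inequality gives $c_x,c_y\ge e^{-2t/\ell^2}$. Hence $A>A^h$ unless all four frequencies coincide, which settles the case of equality.

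We can now bound the amplitude. Let $\lambda_1$ be the lowest point in the support of $\sigma$. By (\ref{mean}), (e) and $0\le k^2<4/\ell^2$, we have $\lambda_1\le\lambda_\ell\le{\cal C}/\ell<\Lambda$. So $\lambda_1$ is an isolated eigenvalue of nonzero weight, and a pole of $F$. It is the first resonance met as $1/a$ increases from $-\infty$.

For $\alpha<\lambda_1$, Jensen's inequality gives $1/F\ge\alpha-\bar\lambda$. The Schwarz inequality gives $(1/F)'=-F'/F^2\ge1$. The bound therefore persists through the resonance, up to the first zero $\alpha_0>\lambda_1$ of $F$ (we put $\alpha_0=\Lambda$ if there is none).

Define the phase shift by $\cot\theta=ka_{\rm 1D}$, continued from $\theta=0$ at $1/a=-\infty$. It increases with $1/a$ and passes $\pi$ at the first zero of $F$. The phase $\theta_\ell$ of Olshanii's amplitude with $a_\perp=\ell$ stays below $\pi$. We arrive at our main result: {\it under assumptions} (a)--(e),
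\begin{align}
a_{\rm 1D}(k)&\le-\frac{\ell^2}{2a}\left[1+\frac a\ell\,
\zeta\!\left(\frac12,\,1-\frac{k^2\ell^2}4\right)\right]
&&\text{for }1/a<\alpha_0,\label{main1}\\
\theta(k,a)&\ge\theta_\ell(k,a)&&\text{for }k>0\text{ and all }1/a<\Lambda,\label{main2}\\
\ell\lambda_1&\le-\zeta\!\left(\frac12,\,1-\frac{k^2\ell^2}4\right)\le{\cal C}.\label{main3}
\end{align}
{\it The first inequality in each line is strict unless the guide is round and harmonic with one common frequency.} The right side of (\ref{main1}) is the full momentum-dependent result of Ref.~\cite{Olshanii}. Up to the first resonance, it follows that the true transmission $k^2a_{\rm 1D}^2/(1+k^2a_{\rm 1D}^2)$ never exceeds the harmonic one.

As $a\to0^-$, Eq.~(\ref{exact}) gives $a_{\rm 1D}=-(\ell^2/2)(1/a-\bar\lambda)+o(1)$. The number $\ell\bar\lambda$ at $k=0$ is thus the counterpart of ${\cal C}$ for the given guide, and ${\cal C}$ is its maximum over all softening guides. Note that the result is one-sided. It does not locate the later resonances, and beyond $\alpha_0$ the bound (\ref{main2}) says no more than $\theta>\pi$.

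For identical atoms at $k=0$, a weaker constant survives without assumption (a). Let $V\ge0$ be any continuous potential obeying (e). The density $w$ is an autocorrelation, so $w\le w(0)$, $v\le1$ and $v=1-O(s)$. In place of (\ref{tau}), define $T=\tau^2$ by $dT/T=ds/[s\,v(s)]$, with $T/s\to1$ at the origin. Then $\tau\ge\rho$.

The reference system is now a disc of radius $\ell$ with uniform measure and a Neumann boundary. In it, $g_\xi=(-\nabla^2+p^2)^{-1}\chi_\xi$ is positive and decreasing, and we continue it as a constant for $\tau>\ell$. By the definition of $T$, the state $Jg_\xi$ has the same kinetic energy as $g_\xi$. Its norm is no larger, because the probability of $\tau<\tau_0$ is at most $\tau_0^2/\ell^2$. Take as source $\Phi\,\chi_\xi(\tau)T'/v$. Its overlaps with $\Phi$ and $Jg_\xi$ equal those of $\chi_\xi$ with $1$ and $g_\xi$ in the disc.

For $E=-p^2<0$ the variational formula (\ref{sup}) holds with $A_\xi$ in place of $A_\xi-1$ and no constraint on $\psi$. It shows that the left side of (\ref{laplace}) is nonnegative when $A^h_\xi$ refers to the disc. The limit $\xi\to0$ goes as before: (\ref{short}) holds since $T'/v=1+O(s)$, and near the center the Neumann heat kernel exceeds the free one minus a constant. If $N_t$ is that kernel at the center, then (\ref{diff}) gives
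\begin{equation}
\lambda_1\le\bar\lambda\le
\sqrt{4\pi}\int_0^\infty\frac{dt}{\sqrt t}
\left[\frac1{4\pi t}+\frac1{\pi\ell^2}-N_t\right]
\le\frac4{\sqrt\pi\,\ell}\approx\frac{2.26}\ell .
\label{any}
\end{equation}
The last step uses $N_t\ge1/\pi\ell^2$, from the mode expansion, and $N_t\ge1/4\pi t$, from the maximum principle. By (e) this bound is below $\Lambda$. Every such guide, whatever its shape, therefore has a resonance in the range (\ref{any}).

For identical atoms in a round softening guide there are also bounds from the other side. Put $b^2=2/\varepsilon_1$. The Schr\"odinger equation on the axis gives $d\ln\phi/d|\bm x|^2=-1/b^2$ there. Since $\phi$ is soft, $\ln\phi+|\bm x|^2/b^2$ is a convex increasing function of $|\bm x|^2$, and hence a convex function of $\bm x$. This yields a two-point estimate of the type used in Ref.~\cite{AC},
\begin{equation}
\bm\rho\cdot[\nabla\ln\phi(\bm x_1)-\nabla\ln\phi(\bm x_2)]\ge-2\rho^2/b^2 .
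\end{equation}

The operator $\Phi^{-1}e^{-tH}\Phi$ describes two independent diffusions with drift $\nabla\ln\phi$. Under it, $\rho^2$ has drift at least $4-4\rho^2/b^2$, which is its drift in the harmonic guide with $a_\perp=b$. The noise is the same in both guides. By the comparison theorem for one-dimensional diffusions \cite{IW}, two atoms that start together are no more likely to be within a given distance than in that guide. Letting the distance tend to zero gives
\begin{equation}
\frac{({\cal K}_tu)(\bm R)}{u(\bm R)}\le Q(t)=\frac1{\pi b^2(1-e^{-4t/b^2})},
\label{Q}
\end{equation}
and Schur's test gives $\|{\cal K}_t\|\le Q(t)$. The limit $t\to\infty$ shows that $b\le\ell$. If $V$ has a harmonic bottom of frequency $\omega$, then $V\le\omega^2|\bm x|^2/2$ and $\varepsilon_1\le\omega$. Thus $a_\perp\le b\le\ell$, and (\ref{main3}) remains true with the nominal $a_\perp$ in place of $\ell$.

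The deepest dimer has binding energy $\kappa^2$ when $1/a$ is the bottom of the spectrum of $M|_{k=i\kappa}-(2\pi/\kappa)|u\rangle\langle u|$. This operator is (\ref{M}) with the open channel restored. We bound it below by (\ref{Q}), and bound its expectation in $u$ above by (\ref{mean}). For every $a$ this gives
\begin{equation}
\kappa_\ell\le\kappa\le\kappa_b,\qquad\text{where}\qquad
\zeta\!\left(\frac12,\frac{\kappa_\ell^2\ell^2}4\right)=-\frac\ell a,\quad
\zeta\!\left(\frac12,\frac{\kappa_b^2b^2}4\right)=-\frac ba .
\label{dimer}
\end{equation}
Both ends are the harmonic result of Ref.~\cite{Bergeman}, taken at different radii.

The same estimate limits the slack in (\ref{mean}) at $k=0$. Use (\ref{Q}) in (\ref{M}) for $t\le t_0$, and the decay rate $\Delta$ afterwards. For any $t_0>0$,
\begin{equation}
\frac{\cal C}\ell\ \ge\ \bar\lambda\ \ge\ \frac{\cal C}b
-4\sqrt{\frac{t_0}\pi}\left(\frac1{b^2}-\frac1{\ell^2}\right)
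-\frac{2\sqrt\pi}{\Delta\sqrt{t_0}}\left(Q(t_0)-\frac1{\pi\ell^2}\right).
\end{equation}
The two sides merge in the harmonic limit $b\to\ell$ if $t_0$ is allowed to grow.

The comparison extends to the repulsive interactions needed for a gas of impenetrable bosons. Replace (c) by a nonzero finite-range potential $W(r)\ge0$ that does not increase with $r$; hard spheres are allowed. By (\ref{contract}), $W(\rho,z)\le W(\tau,z)$. Applied at each $z$, the map $J$ then takes every axially symmetric relative state of the harmonic guide with $a_\perp=\ell$ to a state of the same norm and no higher energy. The lowest level in a long box $|z|<L$ is $\pi^2/(L-a_{\rm 1D})^2+o(L^{-3})$. So $a_{\rm 1D}(0)$ again does not exceed its harmonic value, now for any strength of $W$.

For $N$ identical atoms in a round softening guide, apply the construction (\ref{tau}) to the soft density $\phi^2$ instead of $w$. By (\ref{contract}), the resulting radial map of the plane increases no distance. It carries $\phi^2$ to the ground-state density of a harmonic guide of frequency $\pi\phi(0)^2$. Transplanting every atom's coordinate preserves norms and exchange symmetry, and it raises neither the kinetic nor the interaction energy. By the min-max principle, each $N$-body level in a longitudinal box lies at or below the corresponding level of that harmonic guide, both being measured from the transverse zero-point energy.

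To indicate the size of these effects for alkali atoms, we restore ordinary units. For a Gaussian beam of depth $V_0$, first-order perturbation theory for one atom gives $\ell/a_\perp\approx1+7\hbar\omega/32V_0$ and $b/a_\perp\approx1+\hbar\omega/8V_0$. At $V_0=10\,\hbar\omega$ the two radii in (\ref{dimer}) differ by about $1\%$, and (\ref{main3}) places the first resonance below $a_\perp/a\approx1.43$. For $^{40}$K and $^{87}$Rb in harmonic guides of equal spring constant, with $\omega_{\rm Rb}=2\pi\times10$~kHz, one has $\ell\approx170$~nm. The first interspecies resonance then lies below $1/a\approx1/(2.2\times10^3\,a_{\rm Bohr})$. These figures refer to the zero-range model and omit effective-range corrections.

In conclusion, the harmonic scattering amplitude is extremal among softening guides of a given mode radius. It bounds the phase shift and the first confinement-induced resonance for any two species, without perturbation theory and without solving the two-atom problem. The best constant in (\ref{any}), and a lower bound on $\lambda_1$ that becomes exact in the harmonic limit, remain open.

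\end{document}
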